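\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K_0}
\newcommand{\sF}{\mathscr F}
\newcommand{\U}{\widehat{\mathbf U}}
\newcommand{\bs}{\mathbf s}
\newcommand{\bw}{\boldsymbol\omega}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The determinantal formula for alternating snake modules]
{A short proof of the determinantal formula\\ for alternating snake modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

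\begin{abstract}
Brito and Chari proved that the class of a stable alternating snake module for quantum affine $\mathfrak{sl}_{n+1}$ is a determinant whose entries are classes of fundamental modules or zero. We give a short proof, valid in every rank, which uses only basic properties of $q$--characters and of tensor products of fundamental modules. Their bound on the coefficients of the Weyl modules follows from the total unimodularity of an interval matrix.
\end{abstract}

\maketitle

\section*{Introduction}

The irreducible objects of the Hernandez--Leclerc category $\sF_n$ \cite{HL10} for quantum affine $\mathfrak{sl}_{n+1}$ are indexed by multisets of intervals. Their classes are polynomials in the classes of the fundamental modules, and closed formulas for these polynomials are rare. The best known one is a determinant, and it holds for the snake modules of Mukhin and Young \cite{MY12}. For $p$--adic general linear groups the corresponding formula is due to Tadi\'c \cite{Tad95} for Speh representations (see also \cite{CR08}) and to Lapid and M\'inguez \cite{LM14} for ladder representations. Using \cite{LM18}, Bittmann \cite{Bit23} obtained a determinant with prescribed zeros for regular multisegments whose permutation avoids $3412$ and $4231$.

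In \cite{BC24}, Brito and Chari introduced alternating snake modules and proved a determinantal formula for the stable ones. Their theorem is not covered by the results above: a stable alternating snake need not be regular, and a regular one can have permutation $4231$ \cite[Introduction]{BC26}. The only proof we know of is the original one. It expands the determinant along a row or column, shows that the minors come from new stable alternating snakes, and analyzes a sequence of tensor products of length at most two. It depends on the prime factorization of these modules and on the invariants of \cite{KKOP}, and it needs a separate study of the matrix when the snake is not prime.

In this paper we give a shorter proof of both parts of that theorem, \cite[Theorem 3]{BC24}, with the same hypotheses. We lift the irreducible class and the determinant to a polynomial ring which does not depend on $n$, and we study their difference $f$. By induction, $f$ does not involve the variable attached to the first interval of the snake. On the other hand, $f$ is killed by certain derivations which move one endpoint of an interval. This allows us to exchange endpoints in any monomial of $f$ until the first interval appears, and so $f=0$. Only the first monotone stretch of the snake has to be examined, and primality plays no role. The factorization and presentation theorems of \cite{BC24} are neither used nor reproved.

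Several of the ideas come from the $p$--adic theory, although we use none of its results. Our polynomial ring and its basis are the counterpart of Zelevinsky's \cite{Zel80}, and the derivations correspond to Jacquet functors. Comparing Jacquet modules is the method of \cite{LM14}. Lemma \ref{top}(ii) is a special case of the irreducibility of highest derivatives \cite{GV01,Jan07,Min09}, and Lemma \ref{shape} is close to results in \cite[Section 7]{BC24}. We prove both. The new point is that these simple facts, together with the exchange argument, determine the class of the module.

Section \ref{main} contains the definitions and the statement. In Section \ref{prelim} we list the results that we quote and construct the basis. Section \ref{lemmas} gives three lemmas, and the theorem is proved in Sections \ref{proofi} and \ref{proofii}.

\section{The determinantal formula: Main Result}\label{main}

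\subsection{The category $\sF_n$}
Fix $q\in\mathbb C^\times$, not a root of unity, and let $\U_n$ be the quantum loop algebra of $\mathfrak{sl}_{n+1}$. Let $\I_n$ be the set of intervals $[i,j]$ with $i,j\in\Z$ and $0\le j-i\le n+1$. Let $\cI_n$ (resp.\ $\cI_n^+$) be the free abelian group (resp.\ monoid) on the elements $\bw_{i,j}$ with $1\le j-i\le n$, and put $\bw_{i,i}=\bw_{i,i+n+1}=1$. In the notation of \cite{FR99} we have $\bw_{i,j}=Y_{j-i,\,q^{i+j}}$. For a tuple or multiset $\bs$ of elements of $\I_n$, write $\bw_\bs$ for the product of the corresponding $\bw_{i,j}$.

For $\bw\in\cI_n^+$, let $V(\bw)$ and $W(\bw)$ be the irreducible module and the Weyl module with $\ell$--highest weight $\bw$. The category $\sF_n$ consists of the finite--dimensional modules whose composition factors are among the $V(\bw)$. In its Grothendieck ring $\cK(\sF_n)$, the class $[W(\bw_\bs)]$ is the product of the classes $[V(\bw_{i,j})]$ with $[i,j]$ in $\bs$. We set $[V(\bw_{i,j})]=0$ if $[i,j]\notin\I_n$.

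\subsection{Alternating snakes}
Write $[a,c]<[b,d]$ if $a<b$ and $c<d$. Two such intervals \emph{overlap} if $b\le c$, and they are \emph{connected} if in addition $d-a\le n+1$. Intervals which are not comparable under $<$ neither overlap nor are connected. Thus two intervals which do not overlap are disjoint or nested.

A tuple $\bs=(\Delta_1,\dots,\Delta_r)$ of distinct elements $\Delta_s=[i_s,j_s]$ of $\I_n$ is an \emph{alternating snake} if
\begin{itemize}
\item $\Delta_s<\Delta_{s+1}$ or $\Delta_s>\Delta_{s+1}$ for each $1\le s<r$, and
\item for $s<t$, the intervals $\Delta_s$ and $\Delta_t$ overlap only if $\Delta_s,\Delta_{s+1},\dots,\Delta_t$ is monotone.
\end{itemize}
It is \emph{stable} if $\Delta_{s-1}\not\subset\Delta_{s+1}$ for $1<s<r$. This restates the condition of \cite[Section 1.8.3]{BC24}, as in \cite{BC26}. Consecutive terms of a stable alternating snake again form one.

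\subsection{The matrix $A(\bs)$}\label{matrix}
If $\Delta_s$ and $\Delta_{s+1}$ are connected, put $\epsilon_s=+$ when $\Delta_s<\Delta_{s+1}$ and $\epsilon_s=-$ when $\Delta_s>\Delta_{s+1}$. Otherwise put $\epsilon_s=0$. Call a position $(s,t)$ \emph{admissible} if
\begin{align*}
&s\le t\ \text{ and }\ (\epsilon_s,\dots,\epsilon_{t-1})=(-,\dots,-,+,\dots,+),\ \text{ or}\\
&s\ge t\ \text{ and }\ (\epsilon_t,\dots,\epsilon_{s-1})=(+,\dots,+,-,\dots,-),
\end{align*}
where any of the strings of equal signs may be empty. Let $A(\bs)$ be the $r\times r$ matrix with entry $[V(\bw_{i_s,j_t})]$ at each admissible position $(s,t)$ and zero elsewhere. This is the matrix defined recursively in \cite[Section 1.8.1]{BC24}. Indeed, the two rules agree on the first row and column, and deleting these leaves $A(\Delta_2,\dots,\Delta_r)$.

Let $\Sigma(\bs)$ be the set of permutations $\sigma$ with $A(\bs)_{\sigma(t),t}\ne0$ for all $t$. For such $\sigma$ put $\sigma\bs=([i_{\sigma(1)},j_1],\dots,[i_{\sigma(r)},j_r])$.

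\begin{thm}[Brito--Chari]\label{det}
Let $\bs$ be a stable alternating snake.
\begin{enumerate}
\item[(i)] In $\cK(\sF_n)$ we have
\[
[V(\bw_\bs)]=\det A(\bs)=\sum_{\sigma\in\Sigma(\bs)}\sgn(\sigma)\,[W(\bw_{\sigma\bs})].
\]
\item[(ii)] If $j_1,\dots,j_r$ are distinct, or if $i_1,\dots,i_r$ are distinct, then every coefficient of $[V(\bw_\bs)]$ in the basis $\{[W(\bw)]:\bw\in\cI_n^+\}$ lies in $\{-1,0,1\}$.
\end{enumerate}
\end{thm}

The second equality in (i) is just the expansion of the determinant. When $\Delta_1<\Delta_2$, the same sum is indexed by $\sigma^{-1}$ in \cite{BC24}.

\section{Preliminary results on $\sF_n$ and a basis of a polynomial ring}\label{prelim}

\subsection{Known results}
We use the following standard facts. For $1\le j-i\le n$ set
$\ba_{i,j}=\bw_{i,j}\bw_{i+1,j+1}\bw_{i+1,j}^{-1}\bw_{i,j+1}^{-1}$. These elements of $\cI_n$ are multiplicatively independent.

\begin{enumerate}
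\item[(K1)] The ring $\cK(\sF_n)$ is a polynomial ring in the $[V(\bw_{i,j})]$, $1\le j-i\le n$. The $q$--character is an injective ring homomorphism $\cK(\sF_n)\to\Z[\cI_n]$. It sends $[V(\bw_{i,j})]$ to
\begin{equation}\label{fund}
\sum_{1\le t_1<\dots<t_{j-i}\le n+1}z_{t_1,j-1}\,z_{t_2,j-2}\cdots z_{t_{j-i},\,i}
\end{equation}
evaluated at $z_{t,c}=\bw_{c,c+t}\bw_{c+1,c+t}^{-1}$. See \cite{FR99,MY12}; the interval notation is also used in \cite[Section 2]{BC26}.

\item[(K2)] The module $V(\bw\bw')$ is a composition factor of $V(\bw)\otimes V(\bw')$. The difference $[W(\bw)]-[V(\bw)]$ is a sum of classes $[V(\bw\gamma^{-1})]$, where $\gamma$ is a nonempty product of elements $\ba_{i,j}$ \cite{FM01}.

\item[(K3)] If $[a,c]<[b,d]$ are connected, then by \cite[Theorem 4.1]{MY12a}
\[
[V(\bw_{a,c}\bw_{b,d})]=[V(\bw_{a,c})][V(\bw_{b,d})]-[V(\bw_{a,d})][V(\bw_{b,c})].
\]

\item[(K4)] If no interval of $\bs$ is connected to an interval of $\bs'$, then $V(\bw_\bs)\otimes V(\bw_{\bs'})$ is irreducible. Indeed, by the cyclicity theorem of \cite{Ch02} the product is an $\ell$--highest weight module in either order, and this implies irreducibility (see, for instance, \cite{MS24}).

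\item[(K5)] Let $J=\{k+1,\dots,k+n\}\subset\{1,\dots,N\}$, and let $\cQ_J\subset\cI_N$ be the subgroup generated by the $\ba_{i,j}$ with $j-i\in J$. Let $V\in\sF_N$ and let $C$ be a coset of $\cQ_J$. The sum $V_C$ of the $\ell$--weight spaces of $V$ indexed by $C$ is a module for the subalgebra attached to the nodes $J$ \cite[Section 3]{FM01}. Identify this subalgebra with $\U_n$, shifting the spectral parameter by $q^{-k}$. The $\ell$--weights of $V_C$ are then obtained by sending $\bw_{i,j}$ to $\bw_{i,j-k}$ if $j-i\in J$, and to $1$ otherwise. If $V=V(\bw)$ and $\bw\in C$, then $V_C$ is irreducible \cite[Section 2]{CP96}.
\end{enumerate}

\subsection{The ring $R$}\label{ring}
Let $R=\Z[x_{i,j}:i<j]$, graded by $\deg x_{i,j}=j-i$. Put $x_{i,i}=1$, and $x_{i,j}=0$ if $i>j$. Define ring homomorphisms $\pi_n:R\to\cK(\sF_n)$ by $x_{i,j}\mapsto[V(\bw_{i,j})]$.

A \emph{multisegment} $\fm$ is a finite multiset of intervals $[i,j]$ with $i<j$; we allow degenerate intervals $[i,i]$ to be added or dropped at will. The products $x_\fm=\prod_{[i,j]\in\fm}x_{i,j}$ are the monomials of $R$, and we set $|\fm|=\deg x_\fm$. For $a<b$, let $\rho_{a,b}(\fm)$ be the number of intervals of $\fm$ which contain $[a,b]$. These numbers determine $\fm$. Write $\fn\preccurlyeq\fm$ if
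\[
\rho_{a,b}(\fn)\ge\rho_{a,b}(\fm)\ \text{ for all }a<b,\quad\text{with equality when }b=a+1.
\]
This partial order is compatible with sums, and $\fn\preccurlyeq\fm$ implies $|\fn|=|\fm|$.

The number of nondegenerate intervals starting at $a$ is $\rho_{a,a+1}-\rho_{a-1,a+1}$, and the number ending at $a$ is $\rho_{a-1,a}-\rho_{a-1,a+1}$. In passing from $\fm$ to $\fn\preccurlyeq\fm$, both decrease by the same non--negative amount. Hence, after adding degenerate intervals to $\fn$,
\begin{equation}\label{ends}
\fn\preccurlyeq\fm\implies\text{$\fn$ has the same multisets of left and of right endpoints as $\fm$.}
\end{equation}

For $a<b$ define derivations of $R$ by
\[
E_{a,b}(x_{i,j})=\delta_{i,a}\,x_{b,j},\qquad F_{a,b}(x_{i,j})=\delta_{j,b}\,x_{i,a}.
\]
These formulas remain true when $i\ge j$. So $E_{a,b}$ moves a left endpoint from $a$ to $b$, and $F_{a,b}$ moves a right endpoint from $b$ to $a$. Set $E_c=E_{c,c+1}$ and $F_c=F_{c,c+1}$.

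\subsection{The basis $L(\fm)$}\label{basis}
\begin{prop}
There is a basis $\{L(\fm)\}$ of $R$, indexed by multisegments, such that $\pi_nL(\fm)=[V(\bw_\fm)]$ whenever the intervals of $\fm$ lie in $\I_n$. Write $f\ge g$ if $f-g$ is a non--negative combination of this basis. Then
\begin{enumerate}
\item[(a)] $L(\fm)\in x_\fm+\sum_{\fn\prec\fm}\Z x_\fn$; in particular $L([i,j])=x_{i,j}$;
\item[(b)] $L(\fm)L(\fm')\ge L(\fm+\fm')$;
\item[(c)] $L([a,c]+[b,d])=x_{a,c}x_{b,d}-x_{a,d}x_{b,c}$ if $a<b\le c<d$;
\item[(d)] $E_cL(\fm)\ge0$ and $F_cL(\fm)\ge0$ for all $c\in\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $N>|\fm|+1$. By (K1), $\pi_N$ is injective in degrees at most $N$. Division by $\ba_{i,j}$ formally replaces $[i,j]+[i+1,j+1]$ by $[i+1,j]+[i,j+1]$. This raises $\rho_{i,j+1}$ by one and changes no other $\rho_{a,b}$. Suppose that $\bw_\fm\gamma^{-1}\in\cI_N^+$, with $\gamma$ as in (K2). Intervals of length $N+1$ are only ever inserted, so the replacements given by $\gamma$ produce a multisegment $\fn\prec\fm$ with $\bw_\fn=\bw_\fm\gamma^{-1}$. By (K2) and induction on $\prec$, there is a unique $L=L(\fm)$ of the form (a) with $\pi_NL=[V(\bw_\fm)]$.

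Now regard the $z_{t,c}$ as indeterminates, and let $\chi_n$ be the ring homomorphism on $R$ which sends $x_{i,j}$ to \eqref{fund}. The $q$--character of $\pi_nf$ is the evaluation of $\chi_n(f)$. For each $c$, every monomial of $\chi_N(L)$ has exactly $\rho_{c,c+1}(\fm)$ factors with second index $c$. Also, $z_{t,c}/z_{t+1,c}$ evaluates to $\ba_{c,c+t}$. Hence two of these monomials evaluate into the same coset of $\cQ_J$ if and only if
\begin{itemize}
\item they have the same factors $z_{t,c}$ with $t>n+1$, when $J=\{1,\dots,n\}$;
\item they have the same factors $z_{1,c}$, when $J=\{2,\dots,N\}$.
\end{itemize}
The map on $\ell$--weights in (K5) sends these factors to $1$, and sends the remaining $z_{t,c}$ to $z_{t-k,c}$.

Let $n<N$ be such that the intervals of $\fm$ lie in $\I_n$. The terms of $\chi_N(L)$ with no factor $z_{t,c}$, $t>n+1$, add up to $\chi_n(L)$. Their coset contains $\bw_\fm$, which is the evaluation of $\prod_{[i,j]\in\fm}z_{1,j-1}\cdots z_{j-i,i}$. So (K5) gives $\pi_nL=[V(\bw_\fm)]$. In particular $L(\fm)$ does not depend on $N$, and by (a) these elements form a basis.

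It follows that a homogeneous $f$ satisfies $f\ge0$ as soon as $\pi_nf$ is the class of a module for some $n\ge\deg f$. Thus (b) and (c) follow from (K2) and (K3). For (d), let $\chi'$ be $\chi_{N-1}$ with each $z_{t,c}$ renamed $z_{t+1,c}$. By \eqref{fund},
\[
\chi_N(x_{i,j})=\chi_{N-1}(x_{i,j})+z_{N+1,i}\,\chi_{N-1}(x_{i+1,j})
=\chi'(x_{i,j})+z_{1,j-1}\,\chi'(x_{i,j-1}).
\]
So the terms of $\chi_N(L)$ whose only factor with $t=N+1$ is $z_{N+1,c}$ add up to $z_{N+1,c}\,\chi_{N-1}(E_cL)$. Those whose only factor with $t=1$ is $z_{1,c}$ add up to $z_{1,c}\,\chi'(F_cL)$. By (K5), with $J=\{1,\dots,N-1\}$ and $J=\{2,\dots,N\}$ respectively, $\pi_{N-1}(E_cL)$ and $\pi_{N-1}(F_cL)$ are classes of modules.
\end{proof}

\section{Further results on the ring $R$}\label{lemmas}

In this section and in the proof of Proposition \ref{LD} we use only (a)--(d). These properties are preserved by the reflection $[i,j]\mapsto[-j,-i]$, which interchanges the derivations $E$ and $F$. So each of their consequences has a mirror image, which is also true.

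\subsection{A vanishing criterion}\label{vanish}
\begin{lem}
Suppose that $\fm$ contains overlapping intervals $[a,c]<[b,d]$.
\begin{enumerate}
\item[(i)] If no other interval of $\fm$ starts in $\{a,\dots,b-1\}$, then $E_{a,b}L(\fm)=0$.
\item[(ii)] If no other interval of $\fm$ ends in $\{c+1,\dots,d\}$, then $F_{c,d}L(\fm)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (i); part (ii) is its mirror image. Let $P=(x_{a,c}x_{b,d}-x_{a,d}x_{b,c})\,y$, where $y$ is the monomial of the other intervals of $\fm$. Then $E_{a,b}P=0$, and $P\ge L(\fm)$ by (b) and (c). By \eqref{ends}, a monomial of $P$ or of $L(\fm)$ has at most one factor starting in $\{a,\dots,b-1\}$, and that factor starts at $a$. On such monomials $E_{a,b}$ agrees with $E_{b-1}\cdots E_{a+1}E_a$. Hence (d) gives $0\le E_{a,b}L(\fm)\le E_{a,b}P=0$.
\end{proof}

\subsection{The rightmost interval}\label{top}
\begin{lem}
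Let $\fm=\fm'+[a,d]$ with $a<d$, and suppose that no interval of $\fm'$ ends after $d$.
\begin{enumerate}
\item[(i)] If no interval of $\fm'$ ends at $d$, then $\partial L(\fm)/\partial x_{a,d}=L(\fm')$.
\item[(ii)] If every interval of $\fm'$ ending at $d$ is contained in $[a,d]$, then $F_dL(\fm'+[a,d+1])=L(\fm)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\fn\preccurlyeq\fm$. Exactly one interval of $\fn$ ends at $d$, and none ends later. This interval contains $[a,d]$, since $\rho_{a,d}(\fn)\ge1$. Apply $T=E_{d-1}\cdots E_{a+1}E_a$ to $x_\fn$. The operator $E_{d-1}$, which acts last, can act only on a factor $x_{d-1,d}$. So a nonzero term arises only if the interval ending at $d$ is $[a,d]$ and all $d-a$ operators act on it. Thus $Tx_\fn=\partial x_\fn/\partial x_{a,d}$. Now (a), (b) and (d) give
\[
0\le\partial L(\fm)/\partial x_{a,d}=TL(\fm)\le T\bigl(x_{a,d}L(\fm')\bigr)=L(\fm').
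\]
The derivative is nonzero by (a), so it equals $L(\fm')$.

(ii) By (a) and (b), $x_{d,d+1}L(\fm)$ is a sum of elements $L(\fk)$ with $\fk\preccurlyeq\fm+[d,d+1]$. Since $F_d(x_{d,d+1}L(\fm))=L(\fm)$, property (d) shows that $F_dL(\fk)=L(\fm)$ for one of them. We must identify this $\fk$.

Any $\fn\preccurlyeq\fm+[d,d+1]$ has exactly one interval ending at $d+1$, and none ending later. Let $\fn^-$ be obtained by moving that endpoint to $d$, so that $F_dx_\fn=x_{\fn^-}$. The map $\fn\mapsto\fn^-$ does not change $\rho_{i,j}$ for $j\le d$, so it preserves the order. As $x_\fm$ occurs in $F_dL(\fk)$, we have $\fm=\fn^-$ for some $\fn\preccurlyeq\fk\preccurlyeq\fm+[d,d+1]$. Hence $\fm\preccurlyeq\fk^-\preccurlyeq\fm$, that is, $\fk^-=\fm$. So the interval of $\fk$ ending at $d+1$ is $[c,d+1]$ with $a\le c\le d$. If $c>a$, then $\fk$ contains the overlapping pair $[a,d]<[c,d+1]$, and Lemma \ref{vanish}(ii) gives $F_dL(\fk)=0$, which is false. So $c=a$.
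\end{proof}

\subsection{Exchanging endpoints}\label{exchange}
Let $X$ be the set of all multisets of intervals, degenerate ones included, with given multisets of left and of right endpoints. Distinct elements of $X$ give distinct monomials. The \emph{support} of $f=\sum_{\fn\in X}c_\fn x_\fn$ is the set of $\fn$ with $c_\fn\ne0$.

\begin{lem}
Let $\fn$ be in the support of $f$.
\begin{enumerate}
\item[(i)] Suppose that $a$ occurs exactly once as a left endpoint, that $E_{a,b}f=0$, and that $[a,j]\in\fn$ with $j\ge b$. Then the support contains an element obtained from $\fn$ by replacing some pair $[a,j],[b,j']$ by $[b,j],[a,j']$.
\item[(ii)] Suppose that $d$ occurs exactly once as a right endpoint, that $F_{c,d}f=0$, and that $[i,d]\in\fn$ with $i\le c$. Then the support contains an element obtained from $\fn$ by replacing some pair $[i,d],[i',c]$ by $[i,c],[i',d]$.
\end{enumerate}
\end{lem}

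\begin{proof}
In (i), $E_{a,b}x_\fn$ is the monomial of $\fn-[a,j]+[b,j]$. It must cancel against $E_{a,b}x_{\fn'}$ for some other $\fn'$ in the support. If $[a,j']\in\fn'$, this means that $\fn'-[a,j']+[b,j']=\fn-[a,j]+[b,j]$ with $j'\ne j$, which is the assertion. Part (ii) is the mirror image.
\end{proof}

\section{The first turn of a snake and proof of Theorem \ref{det}(i)}\label{proofi}

Call a stable alternating snake $\bs$ a \emph{chain} if its consecutive intervals overlap. We regard a chain as lying in $\I_N$ for large $N$, so that all its signs $\epsilon_s$ are nonzero. Let $D(\bs)\in R$ be the determinant of the matrix with entry $x_{i_s,j_t}$ at each admissible position $(s,t)$ and zero elsewhere.

\subsection{The first turn}\label{shape}
\begin{lem}
Let $\bs$ be a chain with $\Delta_1>\Delta_2$, and let $p$ be maximal such that $\Delta_1>\dots>\Delta_p$. Then one of the following holds:
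\[
\text{\rm(A)}\ \ \Delta_v\subset\Delta_1\ \text{ for all }v>p;\qquad\qquad
\text{\rm(B)}\ \ j_v<i_1\ \text{ for all }v\ge p.
\]
\end{lem}

\begin{proof}
We may assume that $p<r$. For $u<p<v$ the intervals $\Delta_u$ and $\Delta_v$ do not overlap, so they are disjoint or nested. Suppose that $\Delta_v\subset\Delta_u$, and let $v'=v\pm1$ satisfy $p<v'\le r$. Since $\Delta_{v'}$ overlaps $\Delta_v$, it meets $\Delta_u$ and cannot contain it. Hence $\Delta_{v'}\subset\Delta_u$. So $\Delta_u$ contains all or none of the $\Delta_v$ with $v>p$.

Both $\Delta_{p-1}$ and $\Delta_{p+1}$ contain $j_p$, so stability gives $\Delta_{p+1}\subset\Delta_{p-1}$. Therefore $\Delta_v\subset\Delta_{p-1}$ for all $v>p$. If (A) fails, then $p>2$ and $\Delta_1$ contains none of these $\Delta_v$. As $j_v\le j_{p-1}<j_1$, each of them is disjoint from $\Delta_1$ and lies to its left. Finally $j_p<j_{p+1}$, so (B) holds.
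\end{proof}

\subsection{The formula in $R$}\label{LD}
\begin{prop}
If $\bs$ is a chain, then $L(\bs)=D(\bs)$.
\end{prop}

\begin{proof}
We use induction on $r$, the case $r=1$ being clear. The reflection reverses all the signs $\epsilon_s$ and transposes the matrix, so it suffices to carry out the inductive step when $\Delta_1>\Delta_2$. Let $p$ be as in Lemma \ref{shape}. Then $\epsilon_1=\dots=\epsilon_{p-1}=-$, and $\epsilon_p=+$ if $p<r$. From Section \ref{matrix} we read off:
\begin{gather}
\text{rows $1,\dots,p$ all have the same set of admissible columns;}\label{rows}\\
\text{for $t<p$, the admissible rows of column $t$ are $1,\dots,p$.}\label{cols}
\end{gather}

By Lemma \ref{shape}, no interval of $\bs$ ends after $j_1$, and those ending at $j_1$ are contained in $\Delta_1$. The same lemma shows that replacing $j_1$ by $j_1+1$ gives a chain $\bs^+$ with the same signs. We have $F_{j_1}D(\bs^+)=D(\bs)$, since $F_{j_1}$ acts only on the first column. We also have $F_{j_1}L(\bs^+)=L(\bs)$, by Lemma \ref{top}(ii). So we may replace $\bs$ by $\bs^+$ and assume that $j_1>j_v$ for all $v>1$.

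Put $f=L(\bs)-D(\bs)$, and suppose that $f\ne0$. By \eqref{ends}, $f$ is supported on the set $X$ defined by the endpoints of $\bs$. By \eqref{cols}, the variable $x_{i_1,j_1}$ occurs in the matrix only at the position $(1,1)$. So Lemma \ref{top}(i) and the inductive hypothesis give
\[
\partial f/\partial x_{i_1,j_1}=L(\Delta_2,\dots,\Delta_r)-D(\Delta_2,\dots,\Delta_r)=0.
\]
Hence no element of the support of $f$ contains $[i_1,j_1]$.

\smallskip
\emph{Case} (A). Here $i_p<\dots<i_1\le i_v$ for all $v>p$. Every $\fn$ in the support of $f$ contains $[i_t,j_1]$ for some $t\le p$. For the monomials of $D(\bs)$ this follows from \eqref{cols}, and for those of $L(\bs)$ it follows from $\rho_{i_1,j_1}(\fn)\ge1$. Choose $\fn$ so that $t$ is minimal; then $t\ge2$.

The derivation $E_{i_t,i_{t-1}}$ kills $L(\bs)$, by Lemma \ref{vanish}(i) applied to $\Delta_t<\Delta_{t-1}$. It also kills $D(\bs)$: it acts only on row $t$, which by \eqref{rows} it turns into a copy of row $t-1$. So Lemma \ref{exchange}(i) gives an element of the support containing $[i_{t-1},j_1]$. This contradicts the choice of $t$.

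\smallskip
\emph{Case} (B). Here $i_1$ is the largest left endpoint, and every $\fn$ in the support contains $[i_1,j_t]$ for some $t$. Since $j_t\ge i_1$, we have $t<p$. Choose $\fn$ so that $t$ is minimal; again $t\ge2$. The right endpoints which are at least $j_t$ are $j_1>\dots>j_t$, and each occurs once.

The derivation $F_{j_t,j_{t-1}}$ kills $L(\bs)$, by Lemma \ref{vanish}(ii). It also kills $D(\bs)$: it acts only on column $t-1$, which by \eqref{cols} it turns into a copy of column $t$. The interval $[i,j_{t-1}]$ of $\fn$ satisfies $i\le i_1\le j_t$, and $[i_1,j_t]$ is the only interval of $\fn$ ending at $j_t$. So Lemma \ref{exchange}(ii) gives an element of the support containing $[i_1,j_{t-1}]$. This is again a contradiction, and so $f=0$.
\end{proof}

\subsection{Proof of Theorem \ref{det}(i)}
If all the signs $\epsilon_s$ of $\bs$ are nonzero, then $\bs$ is a chain with the same signs. Hence
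\[
[V(\bw_\bs)]=\pi_nL(\bs)=\pi_nD(\bs)=\det A(\bs).
\]
Otherwise, choose $k$ with $\epsilon_k=0$, and put $\bs'=(\Delta_1,\dots,\Delta_k)$ and $\bs''=(\Delta_{k+1},\dots,\Delta_r)$. The matrix $A(\bs)$ is block diagonal, with blocks $A(\bs')$ and $A(\bs'')$. Suppose that $\Delta_s$ and $\Delta_t$ were connected for some $s\le k<t$. Then $\Delta_s,\dots,\Delta_t$ would be monotone, and this would force $\Delta_k$ and $\Delta_{k+1}$ to be connected. So (K4) gives $[V(\bw_\bs)]=[V(\bw_{\bs'})][V(\bw_{\bs''})]$, and induction on $r$ finishes the proof.\qed

\section{Proof of Theorem \ref{det}(ii)}\label{proofii}

\subsection{}\label{unimodular}
Let $M$ be the $r\times r$ matrix with $1$ at the admissible positions and $0$ elsewhere. The ones in each row of $M$ are consecutive, and it is classical that every minor of such a matrix lies in $\{-1,0,1\}$. We recall the argument. A square submatrix again has consecutive ones in each row. Subtracting from each of its columns the preceding one leaves at most one $1$ and at most one $-1$ in each row. If every row of the result has both, then the columns add up to zero. Otherwise, expand along a row with at most one nonzero entry and use induction.

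\subsection{}
Fix $\bw\in\cI_n^+$. There is at most one multiset $\fn$ of elements of $\I_n$ which has the same endpoints as $\bs$ and satisfies $\bw_\fn=\bw$. Indeed, $\bw$ determines the intervals of lengths $1,\dots,n$. Proceeding from left to right, the number of right endpoints equal to $a$ then determines the multiplicity of $[a,a]$, and the number of left endpoints equal to $a$ determines that of $[a,a+n+1]$. If there is no such $\fn$, the coefficient of $[W(\bw)]$ is zero by part (i).

Suppose that $\fn$ exists and that the $j_t$ are distinct, and write $\fn=\sum_t[a_t,j_t]$. By part (i), the coefficient of $[W(\bw)]$ is the sum of $\sgn(\sigma)$ over the permutations with $M_{\sigma(t),t}=1$ and $i_{\sigma(t)}=a_t$ for all $t$. Up to sign, this sum is the product over $a\in\Z$ of the minors of $M$ with rows $\{s:i_s=a\}$ and columns $\{t:a_t=a\}$. By Section \ref{unimodular} it lies in $\{-1,0,1\}$. If the $i_s$ are distinct, the same argument applies with rows and columns interchanged.\qed

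\end{document}
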